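\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ax}{\mathbf{a}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\sw}[1]{\mathsf{x}^{\bullet}_{#1}}
\newcommand{\rc}{\mathsf{r}}
\newcommand{\lc}{\mathsf{l}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\gap}{gap}
\newcommand{\TB}{\overline{\mathrm{tb}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjI}{Conjecture I}
\newtheorem*{conjII}{Conjecture II}
\newtheorem*{thmA}{Two-Bridge Theorem}
\newtheorem*{thmB}{Gap Theorem}
\newtheorem*{thmC}{Reversed Mirror Theorem}
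\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\title[The equivariant Thurston--Bennequin number]{Symmetric braids and the equivariant Thurston--Bennequin number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A strongly invertible knot has two maximal Thurston--Bennequin numbers: the classical one, and an equivariant one for which only symmetric Legendrian representatives are allowed. Collari and Lisca conjectured that the two can differ, and that a Legendrian knot of strongly invertible type can be isotopic to its reversed mirror without being isotopic to a symmetric knot. We prove both conjectures. We add two copies of the rotation axis to a symmetric front and obtain an upper bound for the equivariant number. We then compute this number for every two-bridge knot and for $9_{42}$. The difference from the classical number is unbounded, and it is positive for almost all two-bridge knots. We also show that the equivariant braid index and the equivariant grid number exceed their classical counterparts by arbitrarily large amounts.
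\end{abstract}
\maketitle

\section{Introduction}

A \emph{strong inversion} of a knot $K\subset S^3$ is an orientation preserving involution $\rho$ of $S^3$ such that $\rho(K)=K$ and the circle of fixed points, called the \emph{axis}, meets $K$ twice. The pair $(K,\rho)$ is a \emph{strongly invertible knot}. Two such pairs are \emph{Sakuma equivalent} if an orientation preserving diffeomorphism of $S^3$ carries one to the other. We work in the smooth category.

The rotation $\tau(x,y,z)=(x,-y,-z)$ preserves the standard contact structure $\ker(dz-y\,dx)$ on $\R^3\subset S^3$. A Legendrian knot $\K\subset\R^3$ is \emph{strongly invertible} if $\tau$ is a strong inversion of $\K$. These knots were introduced by Collari and Lisca \cite{CL}. They belong to a subject that goes back to Sakuma \cite{Sakuma} and is now very active, see for instance \cite{CL2}, \cite{Framba}, \cite{HHS}, \cite{Merz}, \cite{Xiao}.

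As usual, $\TB(K)$ is the largest Thurston--Bennequin number of a Legendrian representative of $K$.

\begin{dfn}[\cite{CL}]
Let $\TB_e(K,\rho)$ be the maximum of $\tb(\K)$ over the strongly invertible Legendrian knots $\K$ with $(\K,\tau)$ Sakuma equivalent to $(K,\rho)$. The \emph{maximal equivariant Thurston--Bennequin number} $\TB_e(K)$ is the maximum of $\TB_e(K,\rho)$ over all strong inversions $\rho$ of $K$.
\end{dfn}

We write $\gap(K)=\TB(K)-\TB_e(K)\ge0$. The \emph{Legendrian mirror} of an oriented Legendrian knot $\Lg$ is $\mu(\Lg)=\tau(\Lg)$, so a strongly invertible Legendrian knot equals its reversed mirror $-\mu(\Lg)$. Collari and Lisca proved that the gap vanishes for twist knots and for the torus knots $T(2,2n+1)$. They conjectured the following.

\begin{conjI}
There are strongly invertible knots with positive gap.
\end{conjI}

\begin{conjII}
There are Legendrian knots of strongly invertible knot type that are Legendrian isotopic to their reversed mirrors, but not to any strongly invertible Legendrian knot.
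\end{conjII}

Their evidence includes the knot $9_{42}$, with the chirality for which $\TB=-3$. The best symmetric representative they found for it has $\tb=-5$.

In this paper we prove both conjectures, and we compute the gap of every two-bridge knot $K(p,q)$. Here $p\ge3$ is odd, $q$ is prime to $p$, and $K(3,1)$ is the right-handed trefoil. Define integers
\begin{equation}\label{eq:d}
p=d_0>d_1>\dots>d_k=1>d_{k+1}=0
\end{equation}
by $d_1\equiv q \pmod p$ and $d_{i+1}\equiv-d_{i-1}\pmod{d_i}$, and set
$$\delta(p,q)=\#\{\,i\ge1 \mid d_i \text{ and } d_{i+1}\text{ are both odd}\,\}.$$

\begin{thmA}[see Theorem \ref{thm:main}]
Let $qq'\equiv1\pmod p$. Then
$$\gap(K(p,q))=\begin{cases}0&\text{if } q\equiv q'\pmod p,\\ \min\{\delta(p,q),\delta(p,q')\}&\text{otherwise.}\end{cases}$$
\end{thmA}

For $m,n\ge1$ let $K_{m,n}=K(4mn-1,-2n)$. These are the positive double twist knots of genus one. The next two statements imply Conjectures I and II.

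\begin{thmB}[see Theorems \ref{thm:twist} and \ref{thm:942}, Corollary \ref{cor:generic}]
If $m\ne n$, then $\TB(K_{m,n})=1$ and $\TB_e(K_{m,n})=3-2\min\{m,n\}$. For every $N$, almost all two-bridge knots have gap larger than $N$. Moreover $\TB_e(9_{42})=-4$.
\end{thmB}

\begin{thmC}[see Theorem \ref{thm:mirror}]
Let $m,n\ge2$ be distinct, with $m$ odd. Then $K_{m,n}$ has a Legendrian representative $\Lg$ of maximal Thurston--Bennequin number that is Legendrian isotopic to $-\mu(\Lg)$. Neither $\Lg$, nor any knot obtained from it by fewer than $2\min\{m,n\}-2$ stabilizations, is Legendrian isotopic to a strongly invertible Legendrian knot.
\end{thmC}

Merz \cite{Merz} puts a strongly invertible knot in a braid position adapted to the involution. The involution then becomes a symmetry of braid words, in her case a pair of palindromes, and equivariant isotopies become moves on symmetric words. In such a position the axis meets the diagram in a controlled way. The same is true of a symmetric front, and in both cases we adjoin two copies of the axis as new strands. The resulting link remembers the involution, and classical inequalities can be applied to it. For Legendrian knots we use plat closures of symmetric positive braids in place of closed braids. In Merz's own setting the construction shows that a pair of palindromic braids may need arbitrarily many more strands than the braid index (Theorem \ref{thm:braid}).

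\medskip
\textbf{Outline of the paper:} Section \ref{sec:prelim} fixes the notation for fronts and rulings. In Section \ref{sec:double} we double the axis and prove the upper bound. In Section \ref{sec:plats} we study symmetric $4$-braids and find a normal form for their plat closures. The Two-Bridge Theorem is proved, in four steps, in Section \ref{sec:main}. Section \ref{sec:conj} contains the proofs of the two conjectures, and Section \ref{sec:index} the applications to braids and grids. Appendix \ref{app} lists some examples.

\medskip
Several ingredients come from earlier work. The number $\TB$ of a two-bridge link was computed by Ng \cite{Ng1}, and Lemma \ref{lem:platruling} is a form of his result. The strong inversions of two-bridge knots were classified by Sakuma \cite{Sakuma}, and the symmetric plats we use appear there and in \cite{HHS}. That one component of a Legendrian link can constrain another was observed by Mohnke \cite{Mohnke}, see also \cite{BI} and \cite{OP}. Adding strands to a front in order to create a ruling is a device of Lavrov and Rutherford \cite{LR}. We know of no earlier upper bound for $\TB_e$ that improves on $\TB$. One could try to prove Conjecture I by distinguishing Legendrian knots from their reversed mirrors with the methods of \cite{DS}, but this cannot give Conjecture II. Collari and Lisca also report an unsuccessful search for the mirror of $10_{125}$. We make no claim about that knot.

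\section{Fronts and normal rulings}\label{sec:prelim}

This section recalls the classical tools that we need. The number $\tb$ of an oriented Legendrian link is the writhe of its front minus the number of right cusps. It is the sum of the numbers $\tb$ of the components and of twice their pairwise linking numbers. A crossing of a front is positive exactly when its two strands both point right or both point left.

\begin{nota}
We number the strands of a front from the top and read the front from left to right. The letter $\sigma_i$ denotes a crossing of strands $i$ and $i+1$. The letters $\ell_i$ and $r_i$ denote a left and a right cusp whose branches are strands $i$ and $i+1$. We identify $\sigma_i$ with the Artin generator, and we use the same notation for smooth diagrams, where $\sigma_i^{-1}$ is allowed.
\end{nota}

Two pairs of integers $a<b$ and $c<d$ are \emph{interlaced} if $a<c<b<d$ or $c<a<d<b$.

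\begin{dfn}[\cite{Fuchs}, \cite{PC}]
A \emph{ruling} of a front assigns to each vertical line missing the cusps and crossings a \emph{state}, that is, a partition of the strands into pairs. The state changes only at cusps and crossings, according to the following rules.
\begin{itemize}
\item The two branches of a cusp form a pair, and the other pairs are unaffected by the cusp.
\item At a crossing $\sigma_i$ the strands $i$ and $i+1$ do not form a pair. Either the state changes by the transposition of $i$ and $i+1$, or it stays the same. In the second case the crossing is a \emph{switch}, and the pairs containing $i$ and $i+1$ must not be interlaced.
\end{itemize}
A ruling is \emph{oriented} if all its switches are positive crossings.
\end{dfn}

Let $P_L(v,z)$ be the HOMFLY-PT polynomial, with $v^{-1}P_+-vP_-=zP_0$. Let $e_-(L)$ and $e_+(L)$ be its lowest and highest degree in $v$. Every Legendrian representative $\Lg$ of $L$ has $\tb(\Lg)+1\le e_-(L)$ \cite{FT}. If $L$ is the closure of an $N$-braid with exponent sum $e$, then by \cite{FW}, \cite{Morton}
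\begin{equation}\label{eq:MFW}
e-N+1\le e_-(L)\le e_+(L)\le e+N-1 .
\end{equation}

\begin{thm}[Rutherford \cite{Rutherford}]\label{thm:rutherford}
Let $\Lg$ be a Legendrian representative of an oriented link $L$. If the front of $\Lg$ has a ruling, then $\tb(\Lg)=\TB(L)$. If it has an oriented ruling, then $\tb(\Lg)+1=e_-(L)$.
\end{thm}

\section{Palindromic braids and the double of the axis}\label{sec:double}

Here we associate four links with a strongly invertible knot. We show that each of them inherits a braid position from a pair of palindromic braids, and a Legendrian position from a symmetric Legendrian representative.

Let $(K,\rho)$ be an oriented strongly invertible knot with axis $\ax$. At each of the two points of $K\cap\ax$ the tangent lines of $K$ and $\ax$ span a plane. Choose a side of each of these two planes. Push $\ax$ slightly along a vector field that points to the chosen sides. The result is an unknot $\ax'$ disjoint from $K$.

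\begin{dfn}
Let $A_1\cup A_2$ be the oriented boundary of a thin annulus with core $\ax'$, framed so that $\operatorname{lk}(A_1,A_2)=0$. The link $K\cup A_1\cup A_2$ is an \emph{axis double} of $(K,\rho)$.
\end{dfn}

\begin{rmk}\label{rmk:invariance}
The isotopy class of this link depends only on the two chosen sides. Indeed the admissible vector fields form a convex set, and the two orientations of the annulus differ by a rotation about its core. A Sakuma equivalence preserves the orientation of the knot, after composing it with the involution if necessary. It then carries axis doubles to axis doubles. Hence Sakuma equivalent pairs have the same axis doubles up to isotopy. Notice also that
\begin{equation}\label{eq:lk}
\operatorname{lk}(K,A_1)+\operatorname{lk}(K,A_2)=0=\operatorname{lk}(A_1,A_2).
\end{equation}
\end{rmk}

A braid is \emph{palindromic} if it is unchanged when a word for it is read backwards. Merz \cite{Merz} proves that every strongly invertible knot is Sakuma equivalent to the \emph{equivariant closure} of two palindromic $N$-braids $\alpha,\beta$, for some $N$. This is the closure of $\alpha\beta$, drawn counterclockwise around the origin of a plane. The involution is the rotation about a line of that plane, which passes through the origin and through the middle of $\alpha$ and of $\beta$.

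\begin{prop}\label{prop:braiddouble}
Suppose that $(K,\rho)$ is the equivariant closure of two palindromic $N$-braids $\alpha,\beta$. Then each axis double of $(K,\rho)$ is the closure of an $(N+2)$-braid with the same exponent sum as $\alpha\beta$.
\end{prop}

\begin{proof}
Draw the axis as a vertical line. The diagram of $K$ is transverse to this line, so every choice of sides is realized by pushing $\ax$ perpendicularly to the plane of the diagram. Let $A_1$ be a small translate of $\ax'$ to the right, oriented upwards. Let $A_2$ be a small translate to the left, oriented downwards. Cut both off far from $K$. Close $A_1$ by a large arc on the left and $A_2$ by a large arc on the right, with $A_1$ above $A_2$ at the two resulting crossings.

These two crossings cancel by a Reidemeister move through $\infty$, so we have drawn the axis double. Each $A_i$ winds once, monotonically and counterclockwise, around the origin. The exponent sum is unchanged by \eqref{eq:lk}.
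\end{proof}

We now make the same construction for a strongly invertible Legendrian knot $\K$. The axis of $\tau$ is the $x$-axis together with $\infty$. Let $(x_1,0,0)$ and $(x_2,0,0)$ be the fixed points on $\K$. At these points the tangent line of $\K$ lies in the contact plane and is reversed by $\tau$, so it is spanned by $\partial_y$. The two sides are therefore those of $\partial_z$ and $-\partial_z$.

Choose a function $f(x)$, supported near $\{x_1,x_2\}$, that is constantly $+1$ or $-1$ near each $x_i$. Let $Q$ be a large rectangle around the front of $\K$, and let $0<\eta'\ll\eta\ll1$. Let $\A_1,\A_2$ be Legendrian unknots with disjoint fronts, each with two cusps and no crossings, placed as follows.
\begin{itemize}
\item The lower arc of $\A_1$ crosses $Q$ from left to right along $z=\eta f(x)+\eta'$. Its upper arc passes above $Q$.
\item The upper arc of $\A_2$ crosses $Q$ from right to left along $z=\eta f(x)-\eta'$. Its lower arc passes below $Q$.
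\end{itemize}
We call $\D=\K\cup\A_1\cup\A_2$ a \emph{Legendrian double} of $\K$. We say that it passes \emph{above} or \emph{below} the $i$-th fixed point according to whether $f(x_i)=1$ or $f(x_i)=-1$.

\begin{lem}\label{lem:legdouble}
The four Legendrian doubles of $\K$ represent the four axis doubles of $(\K,\tau)$, and each has $\tb(\D)=\tb(\K)-2$.
\end{lem}

\begin{proof}
The curve $x\mapsto(x,\eta f'(x),\eta f(x))$ is a push-off $\ax'$, on the sides given by the signs $f(x_i)$. Over $Q$ the knots $\A_1,\A_2$ are small vertical translates of it. On the projection sphere, the parts of their fronts outside $Q$ are disjoint embedded arcs in a disc, so they are parallel. Thus $\A_1\cup\A_2$ is the blackboard double of a diagram of $\ax'$ without self-crossings. This proves the first claim. The second follows from $\tb(\A_i)=-1$ and \eqref{eq:lk}.
\end{proof}

\begin{thm}\label{thm:bound}
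For every axis double $D$ of a strongly invertible knot $(K,\rho)$,
$$\TB_e(K,\rho)\le\TB(D)+2.$$
If a Legendrian double of a strongly invertible Legendrian knot $\K$ has a ruling, then $\TB_e(\K,\tau)=\tb(\K)$.
\end{thm}

\begin{proof}
Let $\K'$ be any strongly invertible Legendrian knot representing $(K,\rho)$. By Remark \ref{rmk:invariance} and Lemma \ref{lem:legdouble}, one of its Legendrian doubles represents $D$. Hence $\tb(\K')-2\le\TB(D)$. For the second claim, take $D$ to be the type of the double that has a ruling. Then $\TB(D)=\tb(\K)-2$ by Theorem \ref{thm:rutherford}.
\end{proof}

\section{Symmetric braids and the plat closure map}\label{sec:plats}

To apply Theorem \ref{thm:bound} we need good symmetric fronts. For two-bridge knots they come from a normal form for symmetric $4$-braids, which is the subject of this section.

Write $[g_1,\dots,g_n]=g_1-1/[g_2,\dots,g_n]$, with $[g_n]=g_n$.

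\begin{dfn}
A \emph{plat of type} $(g_1,\dots,g_n)$ is a diagram $\ell_1\ell_3\,u_1\cdots u_n$, followed by $r_3r_1$ if $n$ is odd and by $r_2r_1$ if $n$ is even. Here $u_j=\sigma_2^{g_j}$ for odd $j$, while for even $j$ the block $u_j$ is any word in $\sigma_1^{\pm1},\sigma_3^{\pm1}$ with exponent sum $g_j$. When all the blocks are nonempty positive words we call the diagram a \emph{plat front}.
\end{dfn}

Normalize the fractions of rational tangles so that a front crossing has fraction $1$. Then $\sigma_2$ acts on fractions by $\zeta\mapsto\zeta+1$, and $\sigma_1,\sigma_3$ both act by $1/\zeta\mapsto1/\zeta-1$. A plat of type $(g_1,\dots,g_n)$ is thus the numerator closure of the rational tangle $[g_1,\dots,g_n]=p/q$. This is the two-bridge link $K(p,q)$. It depends only on $p$ and on $q$ modulo $p$, and $K(p,q)=K(p,q')$ when $qq'\equiv1\pmod p$. See \cite{Conway} and \cite[Chapter 12]{BZ}.

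\begin{dfn}
Put $s=\sigma_2$ and $t=\sigma_1\sigma_3$. A \emph{symmetric word} is a word
$$w=s^{a_1}t^{b_1}\cdots s^{a_r}t^{b_r},\qquad a_i,b_i\in\Z .$$
Its \emph{fraction} is $F(w)=[a_1,2b_1,\dots,a_r,2b_r]$. Its \emph{plat closure} $K(w)$ is the diagram $\ell_1\ell_3\,w\,r_2r_1$, drawn so that it is invariant under $\tau$.
\end{dfn}

The crossings $s$ and the two right cusps lie on the axis of the diagram. The fraction $F(w)$ has odd numerator and even denominator. So $K(w)$ is a knot, and $\tau$ is a strong inversion of it.

The first two moves below are the counterparts for plats of Merz's stabilization on a fixed point and of her double stabilization.

\begin{lem}\label{lem:moves}
The equivariant isotopy class of $K(w)$ is unchanged by the moves $w\mapsto ws$ and $w\mapsto tw$, by free cancellation, and by inserting $(st)^2$ anywhere in $w$.
\end{lem}

\begin{proof}
The first move is undone by turning the inner right cap about the axis. The second is undone by turning the two left caps symmetrically. Free cancellation is clear.

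In the quotient by $\tau$, a symmetric word together with the axis becomes a $3$-braid, with $s\mapsto\sigma_2^2$ and $t\mapsto\sigma_1$. The braid $(\sigma_2^2\sigma_1)^2$ is the full twist. Hence $(st)^2$ is equivariantly isotopic, relative to its ends, to a rigid half turn of the four strands about the axis. We remove this half turn by rotating everything on its right through an angle $\pi$ about the axis. This isotopy commutes with $\tau$, and it returns the rotated part to itself because that part is $\tau$-invariant.
\end{proof}

\begin{prop}\label{prop:fraction}
If $F(w)=p/q$ and $F(v)=p/\tilde q$ in lowest terms, with $q\equiv\tilde q\pmod p$, then $K(w)$ and $K(v)$ are equivariantly isotopic.
\end{prop}

\begin{proof}
Define a homomorphism $\phi$ from the free group on $s,t$ to $\mathrm{PSL}_2(\Z)$ by $\phi(s)\zeta=\zeta+1$ and $\phi(t)\zeta=\zeta/(1-2\zeta)$. Then $F(w)=\phi(w)\infty$. The map $\phi(st)\zeta=(1-\zeta)/(1-2\zeta)$ is an involution that exchanges $(0,1)$ with the complement of $[0,1]$ in $\R\cup\{\infty\}$. Every nonzero power of $\phi(s)$ sends the first set into the second. By the ping-pong lemma, $\ker\phi$ is the normal closure of $(st)^2$.

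Since $q,\tilde q$ are even and $p$ is odd, $q\equiv\tilde q\pmod{2p}$. Hence $F(t^jw)=F(v)$ for some $j$. The stabilizer of $\infty$ is generated by $\phi(s)$, so $\phi(v)=\phi(t^jws^i)$ for some $i$. Now apply Lemma \ref{lem:moves}.
\end{proof}

We write $(K(p,q),\rho_q)$ for $(K(w),\tau)$, where $w$ is any word with $F(w)=p/\tilde q$ and $\tilde q\equiv q\pmod p$. Such words exist by Proposition \ref{prop:normal} below. The same involution is defined in \cite{Sakuma} and \cite{HHS} by the word in which all the $a_i$ are even.

\begin{thm}[{\cite[Proposition 3.6]{Sakuma}, \cite[Section 2]{HHS}}]\label{thm:sakuma}
Let $qq'\equiv1$ and $q\not\equiv q'\pmod p$. Up to Sakuma equivalence, the only strong inversions of $K(p,q)=K(p,q')$ are $\rho_q$ and $\rho_{q'}$.
\end{thm}

\begin{dfn}
A symmetric word $w$ is \emph{reduced} if all the $a_i,b_i$ are positive and no two consecutive terms of $a_1,b_1,\dots,a_r,b_r$ equal $1$. In this case $\ell_1\ell_3\,w\,r_2r_1$ is the front of a strongly invertible Legendrian knot $\K(w)$. We set $\delta(w)=\#\{i\ge2\mid a_i=1\}$.
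\end{dfn}

\begin{prop}\label{prop:normal}
The pair $(K(p,q),\rho_q)$ is the plat closure of a reduced word $w$ with $\delta(w)=\delta(p,q)$.
\end{prop}

\begin{proof}
In the sequence \eqref{eq:d} consecutive terms are coprime, and $c_i=(d_{i-1}+d_{i+1})/d_i$ is an integer with $c_i\ge2$. Whenever $d_i$ and $d_{i+1}$ are both odd, with $i\ge0$, insert their sum between them. We obtain a sequence $e_0=p,e_1,\dots,e_n=1,e_{n+1}=0$ whose terms are alternately odd and even. In particular $n$ is even, say $n=2r$.

For $1\le j\le n$ put $g_j=(e_{j-1}+e_{j+1})/e_j$. If $e_j$ is an inserted term, then $g_j=1$. If $e_j$ is the original term $d_i$, then $g_j$ is $c_i$ plus the number of inserted terms next to it. For even $j$ the term $e_j$ is odd and its neighbours are even, so $g_j$ is even. Set $a_i=g_{2i-1}$ and $b_i=g_{2i}/2$. The resulting word has $F(w)=e_0/e_1$, and $e_1\equiv q\pmod p$.

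We have $a_i=1$ exactly when $e_{2i-1}$ was inserted. The adjacent $g_j$ are then even and at least $3$, so the adjacent exponents of $t$ are at least $2$. Hence $w$ is reduced. Finally $a_1=1$ exactly when a term was inserted between $d_0$ and $d_1$, so $\delta(w)=\delta(p,q)$.
\end{proof}

\section{The equivariant Thurston--Bennequin number of two-bridge knots}\label{sec:main}

This section is occupied by the proof of the following result.

\begin{thm}[Two-Bridge Theorem]\label{thm:main}
Let $K=K(p,q)$ and $qq'\equiv1\pmod p$. Then
$$\TB_e(K,\rho_q)=\TB(K)-\delta(p,q).$$
If $q\equiv q'\pmod p$, then $\gap(K)=0$. Otherwise $\gap(K)=\min\{\delta(p,q),\delta(p,q')\}$.
\end{thm}

The plan is as follows.

\textbf{Step 1:} For a reduced word $w$ we find a ruling of a Legendrian double of $\K(w)$. Hence $\K(w)$ is optimal among symmetric representatives.

\textbf{Step 2:} We show that giving up the symmetry raises $\tb$ by exactly $\delta(w)$.

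\textbf{Step 3:} When $q\equiv q'$ we use a palindromic word to realize $\TB(K)$ symmetrically.

\textbf{Step 4:} We combine these facts with Theorem \ref{thm:sakuma}.

\subsection{Step 1: a ruling of the double}

\begin{nota}
In a Legendrian double we number the strands starting from $0$. We write $\x_i$, $\lc_i$, $\rc_i$ for a crossing, a left cusp and a right cusp of strands $i$ and $i+1$. The symbol $\sw{i}$ is a crossing that is declared to be a switch.
\end{nota}

Let $\D(w)$ be the Legendrian double of $\K(w)$ that passes above the inner right cusp and below the outer one. Between two letters of $w$ it has eight strands. Strands $0,3$ belong to $\A_1$, strands $4,7$ to $\A_2$, and strands $1,2,5,6$ to $\K(w)$. As Figure \ref{fig} shows, the pieces of the front become
$$s\mapsto\x_2\x_4\x_3\x_2\x_4,\qquad t\mapsto\x_1\x_5,\qquad r_2r_1\mapsto\x_2\x_3\rc_4\,\x_3\x_2\rc_1 .$$

\begin{figure}[ht]
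\centering
\begin{tikzpicture}[xscale=1.15,yscale=0.4]
\foreach \i in {0,...,7} \node[left] at (0,-\i) {\scriptsize $\i$};
\foreach \i in {0,3,4,7} \draw[red] (0,-\i)--(8.4,-\i);
\draw[thick] (0,-1)--(3,-1) .. controls +(.5,0) and +(-.5,0) .. (4.1,-2)--(4.5,-2) .. controls +(.6,0) and +(-.7,0) .. (6,-4.7);
\draw[thick] (0,-5)--(.3,-5) .. controls +(.9,0) and +(-.9,0) .. (2.6,-2)--(3,-2) .. controls +(.5,0) and +(-.5,0) .. (4.1,-1)--(6.2,-1) .. controls +(.7,0) and +(-.8,0) .. (8,-2.3);
\draw[thick] (0,-2)--(.3,-2) .. controls +(.9,0) and +(-.9,0) .. (2.6,-5)--(3,-5) .. controls +(.5,0) and +(-.5,0) .. (4.1,-6)--(6.2,-6) .. controls +(.7,0) and +(-.8,0) .. (8,-2.3);
\draw[thick] (0,-6)--(3,-6) .. controls +(.5,0) and +(-.5,0) .. (4.1,-5)--(4.5,-5) .. controls +(.6,0) and +(-.7,0) .. (6,-4.7);
\node at (1.45,-8) {$s$};
\node at (3.55,-8) {$t$};
\node at (6.3,-8) {$r_2r_1$};
\end{tikzpicture}
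\caption{The pieces of the front of $\D(w)$. The thin red strands belong to $\A_1$ and $\A_2$.}
\label{fig}
\end{figure}

We use the states
\begin{align*}
A&=(03)(12)(47)(56), & B&=(02)(14)(36)(57), & B'&=(02)(14)(35)(67),\\
O&=(01)(23), & C&=(03)(15)(26)(47), & C'&=(03)(16)(25)(47).
\end{align*}
The four left cusps of $\D(w)$ produce the state $A$. The right cusps of $\A_1$ and $\A_2$ require the state $O$.

\begin{lem}\label{lem:table}
Each line of the following table obeys the rules of a ruling. In lines 8 and 9 we assume $b\ge2$.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{r|c|l|l|l}
&\text{piece}&\text{crossings}&\text{effect}&\text{pairs meeting at the switches}\\ \hline
1&s&\sw2\sw4\sw3\sw2\sw4&A\to A&(03)(12),\ (47)(56),\ (03)(47)\\
2&s&\x_2\x_4\x_3\sw2\sw4&A\to B&(02)(36),\ (14)(57)\\
3&s&\sw2\sw4\x_3\x_2\x_4&B\to A&(02)(36),\ (14)(57)\\
4&s&\x_2\x_4\x_3\x_2\x_4&A\to C,\ C\to A&\\
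5&s&\x_2\x_4\sw3\x_2\x_4&B\to B&(03)(47)\\
6&t&\x_1\x_5&C\to C&\\
7&t&\x_1\sw5&C\to C'&(16)(25)\\
8&t^b&\x_1\x_5(\sw1\sw5)^{b-2}\x_1\x_5&B\to B&(01)(24),\ (35)(67)\\
9&t^b&\x_1\x_5(\sw1\sw5)^{b-2}\x_1\sw5&B\to B'&(01)(24),\ (35)(67)\\
10&r_2r_1&\sw2\x_3\rc_4\,\sw3\x_2\rc_1&B'\to O&(02)(35),\ (13)(45)\\
11&r_2r_1&\x_2\x_3\rc_4\,\x_3\x_2\rc_1&C'\to O&
\end{array}$$
\end{lem}

\begin{proof}
Without switches the states change as follows, and no crossing involves two strands of one pair:
\begin{gather*}
A\overset{\x_2\x_4}{\longleftrightarrow}(02)(13)(46)(57)\overset{\x_3}{\longleftrightarrow}B\overset{\x_2\x_4}{\longleftrightarrow}C,\qquad
C\overset{\x_1}{\longleftrightarrow}C'\overset{\x_5}{\longleftrightarrow}C,\\
B\overset{\x_1\x_5}{\longleftrightarrow}(01)(24)(35)(67)\overset{\x_1}{\longleftrightarrow}B',\\
B'\xrightarrow{\x_3\rc_4}(02)(13)(45)\xrightarrow{\x_2\rc_1}O,\qquad
C'\xrightarrow{\x_2\x_3\rc_4}(02)(14)(35)\xrightarrow{\x_3}(02)(13)(45).
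\end{gather*}
This gives the fourth column, as well as the state at each switch. None of the pairs listed together in the last column are interlaced.
\end{proof}

\begin{prop}\label{prop:ruling}
If $w$ is reduced, then $\D(w)$ has a ruling. Consequently $\TB_e(K(w),\tau)=\tb(\K(w))$.
\end{prop}

\begin{proof}
Put $X_i=B$ if $b_i\ge2$ and $X_i=C$ if $b_i=1$. We arrange that the state just before the block $t^{b_i}$ is $X_i$.

Across $s^{a_1}$ we remain in the state $A$ until the last letter, which takes us to $X_1$ (lines 1, 2, 4). For $i<r$ the block $t^{b_i}$ takes $X_i$ to itself (lines 6, 8).

Consider $s^{a_i}$ with $i\ge2$. If $a_i\ge2$, the first letter takes $X_{i-1}$ to $A$, the last takes $A$ to $X_i$, and the others preserve $A$ (lines 1--4). If $a_i=1$, then $X_{i-1}=X_i=B$ because $w$ is reduced, and we use line 5.

The last block $t^{b_r}$ takes $X_r$ to $B'$ or $C'$ (lines 7, 9), and lines 10 and 11 complete the ruling. The second claim follows from Theorem \ref{thm:bound}.
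\end{proof}

\subsection{Step 2: giving up the symmetry}

\begin{lem}\label{lem:platruling}
A plat front of type $(g_1,\dots,g_n)$ with $g_j\ge2$ for $1<j<n$ has a ruling.
\end{lem}

\begin{proof}
Make every crossing a switch, except the first crossing of $u_j$ for $j>1$ and the last crossing of $u_j$ for $j<n$. The state is $(13)(24)$ between two blocks. At the switches it is $(12)(34)$ in odd blocks and $(14)(23)$ in even blocks. The final state matches the right cusps.
\end{proof}

\begin{lem}\label{lem:blowdown}
For plat fronts of knots, $\tb$ depends only on the type. For $g,g'\ge2$, the changes of type
$$(\dots,g,1,g',\dots)\mapsto(\dots,g-1,g'-1,\dots)\quad\text{and}\quad(1,g',\dots)\mapsto(g'-1,\dots)$$
preserve the knot. The first raises $\tb$ by $1$, and the second does not change $\tb$.
\end{lem}

\begin{proof}
The first change preserves the continued fraction, and the second replaces $p/q$ by $p/(q-p)$. So the knot is preserved. There are always two right cusps, and it remains to compare writhes.

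The front consists of four arcs, each running from a left cusp to a right cusp. Call a partition of these arcs into two pairs a \emph{colour}. There are three colours. The left cusps determine a colour $\chi_0$ and the right cusps a colour $\chi_{n+1}$. A crossing determines the colour in which its two arcs form a pair, and all crossings of $u_j$ have the same colour $\chi_j$. In terms of positions, $\chi_j$ is $(12)(34)$ for even $j$ and $(14)(23)$ for odd $j$. Each letter of $u_j$ fixes this partition of the positions and exchanges the other two. Therefore
\begin{equation}\label{eq:colours}
\chi_{j}\ne\chi_{j+1},\qquad\text{and}\qquad\chi_{j-1}=\chi_{j+1}\iff g_j\text{ is even}.
\end{equation}
These rules determine the colours from the type, up to renaming.

The front is a knot exactly when $\chi_0\ne\chi_{n+1}$. Two arcs then point in the same direction exactly when they share no cusp. So the crossings of colour $\chi_0$ or $\chi_{n+1}$ are negative, and those of the third colour are positive. This proves the first claim.

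If $g_j=1$, the colours $\chi_{j-1},\chi_j,\chi_{j+1}$ are distinct. Deleting $\chi_j$ leaves a sequence that satisfies \eqref{eq:colours} for the new type. The first change thus removes one crossing of each colour, with total sign $-1$. The second removes one crossing of each colour other than $\chi_0$, with total sign $0$.
\end{proof}

\begin{prop}\label{prop:classical}
If $w$ is reduced, then $\TB(K(w))=\tb(\K(w))+\delta(w)$.
\end{prop}

\begin{proof}
The front of $\K(w)$ has type $(a_1,2b_1,\dots,a_r,2b_r)$. Every neighbour of an entry $1$ is at least $4$. Remove the entries $1$ one at a time by Lemma \ref{lem:blowdown}. This raises $\tb$ by $\delta(w)$ and leaves a type whose entries are all at least $2$. A front of that type maximizes $\tb$, by Lemma \ref{lem:platruling} and Theorem \ref{thm:rutherford}.
\end{proof}

\subsection{Step 3: palindromic words}

Recall that $c_i=(d_{i-1}+d_{i+1})/d_i$ gives the unique expansion $p/d_1=[c_1,\dots,c_k]$ with all $c_i\ge2$. The reversed string is the expansion associated with $q'$. So $q\equiv q'\pmod p$ exactly when $(c_1,\dots,c_k)$ is a palindrome.

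\begin{prop}\label{prop:palindrome}
If $q^2\equiv1\pmod p$, then $\gap(K(p,q))=0$.
\end{prop}

\begin{proof}
The map $\tau'(x,y,z)=(-x,y,-z)$ rotates fronts by $\pi$ about the origin. It is conjugate to $\tau$ by the contactomorphism $(x,y,z)\mapsto(y,-x,z-xy)$. If a front is invariant under this rotation and has a crossing at the origin, the knot meets the axis of $\tau'$ exactly twice. By Theorem \ref{thm:rutherford}, it suffices to find such a front of $K(p,q)$ that has a ruling.

Start from the palindrome $(c_1,\dots,c_k)$. If $k$ is even, replace its two central entries $c,c$ by $c-1,-1,c-1$, which preserves the continued fraction. The string now has a central entry. If this entry is in an even position, add $1$ to the first and last entries and attach a new entry $1$ at each end. This replaces $p/d_1$ by $p/(d_1+p)$, so it preserves the knot. We arrive at a string $(g_1,\dots,g_h,g_0,g_h,\dots,g_1)$ with $h$ even and $g_1,\dots,g_h$ positive.

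Let $\gamma=\sigma_2^{g_1}\sigma_1^{g_2}\cdots\sigma_1^{g_h}$, and let $\gamma^*$ be $\gamma$ read backwards with $\sigma_3$ in place of $\sigma_1$. Consider the front
$$\ell_1\ell_3\,\gamma\,M\,\gamma^*\,r_3r_1,\qquad M=\begin{cases}\sigma_2^{g_0}&\text{if $k$ is odd,}\\ \ell_4\sigma_3r_2&\text{if $k$ is even.}\end{cases}$$
The tangle $\ell_4\sigma_3r_2$ is smoothly isotopic to $\sigma_2^{-1}$. So this front represents $K(p,q)$, and it can be drawn invariantly under the rotation.

Suppose that $k$ is odd. If $g_0$ were even, \eqref{eq:colours} would give the left and right cusps the same colour, which is impossible for a knot. Hence $g_0$ is odd and the origin is a crossing. Lemma \ref{lem:platruling} provides a ruling.

Suppose that $k$ is even. The origin is the crossing of $M$. Since $g_j\ge2$ for $1<j<h$, Lemma \ref{lem:platruling} rules $\ell_1\ell_3\gamma$ with final state $(14)(23)$. We use the rotated ruling on the right half. A switch at the crossing of $M$, where the pairs $(23)$ and $(45)$ meet, joins the two halves.
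\end{proof}

\subsection{Step 4: proof of the Two-Bridge Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w$ be the reduced word of Proposition \ref{prop:normal}. By Propositions \ref{prop:ruling} and \ref{prop:classical},
$$\TB_e(K,\rho_q)=\tb(\K(w))=\TB(K)-\delta(p,q).$$
If $q\not\equiv q'$, apply this to $q$ and to $q'$ and use Theorem \ref{thm:sakuma}. If $q\equiv q'$, use Proposition \ref{prop:palindrome}.
\end{proof}

\section{The conjectures of Collari and Lisca}\label{sec:conj}

We first give three families of answers to Conjecture I, and then prove Conjecture II. For $m,n\ge1$ consider the reduced word
$$w_{m,n}=(st^2)^{2m-1}(s^2t)^{n-1}.$$

\begin{thm}\label{thm:twist}
The plat closure of $w_{m,n}$ is $(K_{m,n},\rho_{-2n})$. We have $\TB(K_{m,n})=1$ and $\TB_e(K_{m,n},\rho_{-2n})=3-2m$. If $m\ne n$, then $\TB_e(K_{m,n})=3-2\min\{m,n\}$.
\end{thm}

\begin{proof}
We have $F((s^2t)^{n-1})=(2n-1)/(2n-2)$. The map $\phi(st^2)$ sends $a/b$ to $(3a-b)/(4a-b)$. It preserves $2a-b$, which is $2n$ here, and adds this number to $a$. So $F(w_{m,n})=p/(2p-2n)$ with $p=4mn-1$.

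Every crossing $s$ is negative. The two crossings of a letter $t$ are positive exactly when an odd number of letters $s$ precede it. Hence
$$\tb(\K(w_{m,n}))=-(2m-1)+4-2=3-2m.$$
Since $\delta(w_{m,n})=2m-2$, the second claim follows from Propositions \ref{prop:ruling} and \ref{prop:classical}.

The inverse of $-2n$ modulo $p$ is $-2m$, and these two residues differ when $m\neq n$. By Theorem \ref{thm:sakuma}, the only strong inversions are then those given by $w_{m,n}$ and $w_{n,m}$.
\end{proof}

\begin{cor}\label{cor:generic}
Fix $N$. Among the two-bridge knots with crossing number $c$, mirror images being counted separately, the proportion with $\gap(K)\le N$ tends to $0$ as $c\to\infty$.
\end{cor}

\begin{proof}
There are at least $(2^{c-2}-1)/3$ such knots \cite{ES}. Each comes from a string $(c_1,\dots,c_k)$ with $c_i\ge2$ and $\sum(c_i-1)=c-1$, since $1+\sum(c_i-1)$ is the sum of the partial quotients in the ordinary continued fraction of $p/d_1$. These strings correspond to compositions of $c-1$, hence to binary words of length $c-2$ in which a digit $1$ separates two parts. Only $O(2^{c/2})$ of them are palindromes.

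Each occurrence of $10101$ in the binary word gives an index $2\le i\le k-2$ with $c_i=c_{i+1}=3$. Modulo $2$, the terms $d_{i-1},d_i,d_{i+1},d_{i+2}$ then read $1101$, $1011$ or $0110$, so two consecutive ones are odd. A given pair of terms arises in this way from at most three indices $i$. The same holds for the reversed string. By Theorem \ref{thm:main}, a non-palindromic string with gap at most $N$ contains at most $3N$ occurrences of $10101$. The number of such binary words is $o(2^c)$.
\end{proof}

Theorem \ref{thm:bound} is not limited to two-bridge knots. The two chiralities of $9_{42}$ have $\TB=-3$ and $\TB=-5$ (see \cite{Ng2}, \cite{CN}). As in \cite{CL}, we give the name $9_{42}$ to the first one.

\begin{thm}\label{thm:942}
$\TB_e(9_{42})=-4$. In particular, no Legendrian $9_{42}$ of maximal Thurston--Bennequin number is Legendrian isotopic to a strongly invertible Legendrian knot.
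\end{thm}

\begin{proof}
Let $\K$ have the symmetric front
$$\ell_1\ell_3\;s\,t^2s\,t^2\;(\ell_3\sigma_2\sigma_4r_3)\;t^2s\;r_3r_1 .$$
Its fixed points are the two cusps in the bracket. The part before the bracket, the bracket and the part after it are rational tangles with fractions $-2/5$, $1/2$ and $-1/3$, and $\K$ is the numerator closure of their sum. Up to mirror image this is the knot with Conway notation $22,3,2-$, which is $9_{42}$ \cite{Conway}. Reading from the left, the writhe is $-1+4-1-4-2+4-1=-1$. There are three right cusps, so $\tb(\K)=-4$. This also shows that $\K$ has the chirality with $\TB=-3$.

Take the Legendrian double that passes above both fixed points. By lines 2, 8, 5, 8 of Lemma \ref{lem:table}, the word $st^2st^2$ takes $A$ to $B$. We rule the bracket by
$$\lc_5\,\x_4\x_3\,\sw2\sw6\,\x_3\x_4\,\rc_5 .$$
The state at the two switches is $(02)(15)(36)(48)(79)$. The pair $(36)$ is not interlaced with $(02)$ or $(79)$, and the final state is again $B$. By lines 8 and 3, the word $t^2s$ takes $B$ to $A$, which matches the remaining right cusps. Theorem \ref{thm:bound} gives $\TB_e(\K,\tau)=-4$.

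Finally, $9_{42}$ is hyperbolic and its symmetry group has order two \cite{KS}. So it has only one strong inversion up to Sakuma equivalence \cite[Proposition 3.1]{Sakuma}.
\end{proof}

We turn to Conjecture II.

\begin{thm}[Reversed Mirror Theorem]\label{thm:mirror}
Let $m,n\ge2$ be distinct, with $m$ odd. There is a Legendrian knot $\Lg$ of type $K_{m,n}$, with $\tb(\Lg)=1=\TB(K_{m,n})$, that is Legendrian isotopic to $-\mu(\Lg)$. No knot obtained from $\Lg$ by $i$ stabilizations, $0\le i<2\min\{m,n\}-2$, is Legendrian isotopic to a strongly invertible Legendrian knot.
\end{thm}

\begin{proof}
Write $m=2j+1$. Consider $\K=\K(w_{1,n})$, where $w_{1,n}=st\cdot t(s^2t)^{n-1}$, and a segment $I$ of the axis between the first two letters $t$. Let $\lambda$ be the Legendrian arc obtained from $I$ by adding $j$ small positive zigzags followed by $j$ small negative ones. Then $\tau(\lambda)$ has $j$ negative zigzags followed by $j$ positive ones. Zigzags can be slid past each other \cite{FT}. So there is a Legendrian isotopy $\lambda_u$ from $\lambda$ to $\tau(\lambda)$ that is fixed near the endpoints and whose fronts stay close to $I$.

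Choose $\eta>0$ so small that the translates $\lambda_u\pm(0,0,\eta)$ are disjoint for all $u$. Draw $\K$ so that its two middle strands over $I$ are $I\pm(0,0,\eta)$. Let $\Lg$ be obtained by replacing them with $\lambda\pm(0,0,\eta)$.

Each zigzag puts a left-handed full twist between the two translates. Smoothly, $\Lg$ is therefore the plat closure of $st\,s^{-4j}\,t(s^2t)^{n-1}$. Modulo $(st)^2$ we have $s^{-1}=tst$, and this word becomes $(st^2)^{4j+1}(s^2t)^{n-1}=w_{m,n}$. So $\Lg$ has type $K_{m,n}$. The replacement adds $4j$ right cusps and $4j$ crossings. The crossings are positive, because the twists are left-handed and the two strands are oppositely oriented. Hence $\tb(\Lg)=\tb(\K)=1$.

The knot $\tau(\Lg)$ is obtained from $\K$ in the same way, with $\tau(\lambda)$ in place of $\lambda$. The arcs $\lambda_u$ give a Legendrian isotopy from $\Lg$ to $\tau(\Lg)$ that fixes the remaining part of $\K$. On that part $\tau$ reverses the orientation. So $\Lg$ is Legendrian isotopic to $-\mu(\Lg)$ as an oriented knot.

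After $i<2\min\{m,n\}-2$ stabilizations we have $\tb=1-i>\TB_e(K_{m,n})$, by Theorem \ref{thm:twist}. This proves the last claim.
\end{proof}

\section{The equivariant braid index and grid number}\label{sec:index}

We end by returning to the setting of \cite{Merz}. Let $b(K)$ be the braid index. Let $b_e(K,\rho)$ be the least $N$ such that $(K,\rho)$ is Sakuma equivalent to the equivariant closure of two palindromic $N$-braids.

\begin{thm}\label{thm:braid}
For all $m,n\ge1$ we have $b_e(K_{m,n},\rho_{-2n})\ge b(K_{m,n})+m-1$. If $m\neq n$, every strong inversion $\rho$ of $K_{m,n}$ satisfies
$$b_e(K_{m,n},\rho)\ge b(K_{m,n})+\min\{m,n\}-1.$$
\end{thm}

The proof requires an oriented version of Proposition \ref{prop:ruling}.

\begin{lem}\label{lem:oriented}
Orient $\K(w_{m,n})$ so that its top strand initially points right. Then $\D(w_{m,n})$ has an oriented ruling.
\end{lem}

\begin{proof}
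In the ruling of Proposition \ref{prop:ruling}, line 5 is used for $2m-2$ successive letters $s$, separated by blocks $t^2$. Remove these $2m-2$ switches. Without switches, $s$ exchanges $B$ with $(05)(14)(27)(36)$, and $t^2$ preserves both states. No crossing on the way involves two strands of one pair. Since $2m-2$ is even, we still have a ruling.

After an odd number of letters $s$, strands $1,2,3$ point right and strands $4,5,6$ point left. The remaining switches come from line 2 at the first letter $s$, and then from lines 3 and 7 if $n\ge2$, or from lines 9 and 10 if $n=1$. In this numbering, each of them is a crossing of two of the strands $1,2,3$ or of two of the strands $4,5,6$. So all switches are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:braid}]
Put $K=K_{m,n}$ and let $D$ be the link type of $\D(w_{m,n})$. By Lemmas \ref{lem:legdouble} and \ref{lem:oriented} and Theorem \ref{thm:rutherford}, $e_-(D)=2-2m$.

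Suppose that $(K,\rho_{-2n})$ is the equivariant closure of two $N$-braids with total exponent sum $e$. By Proposition \ref{prop:braiddouble} and \eqref{eq:MFW} we have $e-(N+2)+1\le2-2m$, that is,
$$N-e\ge2m-3 .$$
Two-bridge knots satisfy $e_+(K)-e_-(K)=2b(K)-2$ \cite{Murasugi}. Moreover $e_-(K)\ge\TB(K)+1=2$. Applying \eqref{eq:MFW} to $K$ gives
$$N+e\ge2b(K)+1 .$$
The sum of the two inequalities is the first claim. The second follows from Theorem \ref{thm:sakuma}.
\end{proof}

\begin{rmk}
The knot $K_{2,1}$ is $5_2$, which has braid index $3$. One of its strong inversions thus needs four strands. This shows that the $4$-strand presentation of $5_2a$ in the table of \cite{Merz} is optimal.
\end{rmk}

Collari and Lisca also consider the \emph{equivariant grid number} $\alpha_e(K)$. We take this to be the least size of a grid diagram of $K$ for which the reflection in the north-west to south-east diagonal is a symmetry inducing a strong inversion. Vertical edges pass over horizontal ones; the opposite convention replaces $K$ by its mirror image $K^*$. Let $\alpha(K)$ be the usual grid number.

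\begin{cor}
We have $\alpha_e(K)\ge\alpha(K)+\gap(K)$. In particular $\alpha_e-\alpha$ is unbounded on two-bridge knots.
\end{cor}

\begin{proof}
Turning a symmetric grid of size $N$ counterclockwise by $\pi/4$ gives the front of a strongly invertible Legendrian representative of $K$. Turning it clockwise and changing all crossings gives a front of $K^*$. The writhes of these fronts cancel, and each of the $2N$ corners is a cusp in exactly one of them. So their Thurston--Bennequin numbers add up to $-N$, and $N\ge-\TB_e(K)-\TB(K^*)$. By \cite{DP}, $\alpha(K)=-\TB(K)-\TB(K^*)$.
\end{proof}

\appendix

\section{Table of some optimal symmetric fronts}\label{app}

For each pair $(p,q)$ we list the reduced word $w$ of Proposition \ref{prop:normal}. The front $\ell_1\ell_3\,w\,r_2r_1$ realizes $\TB_e(K(p,q),\rho_q)$. The names in the first column do not record the chirality, which is fixed by $(p,q)$.

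$$\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|l|c|c|c|}
\hline
\text{Knot}&(p,q)&\text{Reduced word}&\TB_e(K,\rho_q)&\TB(K)&\gap(K)\\ \hline
3_1&(3,1)&st^2&1&1&0\\ \hline
3_1&(3,2)&s^2t&-6&-6&0\\ \hline
4_1&(5,2)&s^3t&-3&-3&0\\
&(5,3)&(st^2)^2&-4&&\\ \hline
5_2&(7,3)&st^2s^2t&1&1&0\\
&(7,5)&(st^2)^3&-1&&\\ \hline
8_{13}&(29,18)&s^2t^2st^2s^2t&-5&-4&1\\
&(29,21)&(st^2)^3s^3t&-6&&\\ \hline
8_{14}&(31,13)&st^2s^2t^2st^2&-2&-1&1\\
&(31,12)&s^3t^2(st^2)^2&-3&&\\ \hline
9_5&(23,17)&(st^2)^3(s^2t)^2&-1&1&2\\
&(23,19)&(st^2)^5s^2t&-3&&\\ \hline
\end{array}$$

\end{document}
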